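\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\renewcommand{\arraystretch}{1.25}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimH}{\mathrm{dim}_{\mathrm{H}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}

\title{On the classical Lagrange and Markov spectra: a shorter proof of the local dimension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

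\begin{abstract}
Erazo, Jeffreys and Moreira found thirteen intervals in which, at every accumulation point $t$ of the Lagrange spectrum $L$, the local Hausdorff dimensions of the Lagrange and Markov spectra both equal $\dimH(L\cap(-\infty,t))$. We give a shorter proof for the same intervals. It rests on one property: a sequence that can be continued in two ways below a given Markov value can also be continued, below that value, so as to end in $111\ldots$. The proof needs no auxiliary subshifts of finite type, no transitivity and no computer verification. It also describes the accumulation points of $L$ in these intervals.
\end{abstract}

\maketitle

\section{Introduction}

The Lagrange and Markov spectra record the best constants in two problems of Diophantine approximation. The \emph{Lagrange spectrum} $L$ consists of the finite values of
\[\limsup_{q\to\infty}\ \max_{p\in\Z}\frac{1}{|q(q\alpha-p)|},\qquad\alpha\text{ irrational}.\]
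The \emph{Markov spectrum} $M$ consists of the finite values of $\sup_{z\in\Z^2\setminus\{0\}}1/|Q(z)|$, where $Q$ is a real binary quadratic form of discriminant $1$. Both sets are closed, and $L\subset M$. They are discrete below $3$ by Markov's theorem, and contain the ray starting at $4.5278\ldots$ by work of Hall and Freiman; see \cite{CF}.

In between they are fractal. Moreira \cite[Theorem 1]{Mo} showed that $L\cap(-\infty,t)$ and $M\cap(-\infty,t)$ have a common Hausdorff dimension $d(t)$, which is continuous in $t$ and positive for $t>3$. He asked whether
\[\dloc(t):=\lim_{\eps\to0}\dimH(L\cap(t-\eps,t+\eps))\]
is non-decreasing on the set $L'$ of accumulation points of $L$. The question is still open; see \cite{EMM}, and \cite{SV} for related results. Erazo, Jeffreys and Moreira \cite{EJM} answered it on thirteen explicit intervals, and our purpose is to prove their theorem more simply. Parts of the last two intervals have since been shown to lie in $L$ by Yamada \cite{Ya}, with computer assistance. We do not use this.

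\subsection{Continued fractions and shift space dynamics}

For a bi-infinite sequence $\un a=(a_j)_{j\in\Z}$ of positive integers, which we call digits, put
\[\lambda_j(\un a)=[a_j;a_{j+1},\ldots]+[0;a_{j-1},a_{j-2},\ldots],\qquad m(\un a)=\sup_j\lambda_j(\un a).\]
Then $M$ is the set of finite \emph{Markov values} $m(\un a)$, and $L$ is the closure of the set of Markov values of periodic sequences \cite[Chapter 3, Theorem 2]{CF}. The continued fraction $[0;a_1,a_2,\ldots]$ decreases in the digits of odd index and increases in those of even index, and the first differing digit decides any comparison. Moreover,
\begin{equation}\label{eq:close}
|\lambda_j(\un a)-\lambda_j(\un b)|\le2^{2-n}\quad\text{if $\un a$ and $\un b$ agree on $[j-n,j+n]$.}
\end{equation}

We often write a sequence as $uv$, with \emph{past} $u=\ldots a_{-1}a_0$ and \emph{continuation} $v=a_1a_2\ldots$. An overline means infinite repetition, $w^T$ is the word $w$ read backwards, and a star marks a position at which $\lambda_j$ is evaluated. Markov values are unchanged by transposition.

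\subsection{Local dimension}

Let $H=\{m(\ov1\,w\,\ov1):w\text{ a finite word}\}$. Apart from the description of $L'$ by the closure $\ov H$, the following is \cite[Theorem 1.1]{EJM}.

\begin{theorem}\label{thm:main}
Let $I$ be one of the intervals
\[\begin{array}{lll}
I_1=[3.05082,3.122183),&I_2=[3.1299,3.285441),&I_3=[3.28603,3.28729),\\
I_4=[3.29296,3.29335),&I_5=[3.33396,3.33475),&I_6=[3.359,3.423),\\
I_7=[\sqrt{12},3.8465),&I_8=[3.873,3.930691),&I_9=[3.93616,3.943767),\\
I_{10}=[3.944054,3.971606),&I_{11}=[3.97995,3.9857),&I_{12}=[4.520781,4.523103),\\
I_{13}=[4.5251,4.5279).
\end{array}\]
Then $I\cap L'=I\cap\ov H\neq\varnothing$, and every $t\in I\cap L'$ satisfies
\[\dloc(t)=\lim_{\eps\to0}\dimH(M\cap(t-\eps,t+\eps))=d(t).\]
Hence $\dloc$ is non-decreasing on $I\cap L'$.
\end{theorem}

The proof in \cite{EJM} covers each $I$ by ``good intervals''. Each of these requires two subshifts of finite type, the largest Markov value on the first, a lower bound for the Markov values outside the second, and the transitivity of both. Transitivity is mostly left to a computation that is not printed. Orbits are then joined through the first subshift, using Cantor sets taken from Moreira's proof that $L'$ is perfect.

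We join orbits directly to the constant sequence $\ov1$. The subshifts and their transitivity then disappear, and Moreira's Cantor sets near $t$ are replaced by two periodic sequences (Section~\ref{sec:exit}). A finite check remains, but it concerns single explicit continuations rather than extrema over subshifts. It is given in full in Section~\ref{sec:tables}.

Several ideas come from earlier work. Placing a third continuation between two given ones goes back to Berstein \cite{Be}, and in the form of Lemma~\ref{lem:between} to \cite{MM,MMPV}. Lemma~\ref{lem:mirror} is a version of a lemma on palindromes from \cite{MMV}. Connections to $\ov1$ appear in \cite{MV,SV} and in the transitivity criterion of \cite{EJM}. The passage to a sum of Cantor sets follows \cite[Lemma 3]{Mo} and \cite{EJM}. Most of the forbidden words and continuations in our tables were found in \cite{EJM}. All of this is proved here. Besides the facts recalled above, we quote only Theorem~\ref{thm:moreira}, on which \cite{EJM} also relies.

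\subsection{An open question}

By Proposition~\ref{prop:dim}, a positive answer to the following would settle Moreira's question.

\begin{question}
Is every $s>3$ an exit level in the sense of Definition~\ref{def:exit}?
\end{question}

\section{Monotonicity of local dimension and exit levels}\label{sec:exit}

\subsection{Exit levels}

We begin with three elementary lemmas.

\begin{lemma}\label{lem:glue}
Let $\un a$ and $\un b$ agree on $[-n,n]$, and let $\un c$ agree with $\un a$ on $(-\infty,n]$ and with $\un b$ on $[-n,\infty)$. Then $m(\un c)\le\max\{m(\un a),m(\un b)\}+2^{2-n}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:close} to compare $\un c$ with $\un a$ for $j\le0$, and with $\un b$ for $j\ge0$.
\end{proof}

\begin{lemma}\label{lem:between}
If $[0;v']\le[0;e]\le[0;v]$, then $\lambda_j(ue)\le\max\{m(uv),m(uv')\}$ for all $j\le1$.
\end{lemma}

\begin{proof}
For fixed $u$ and $j\le1$, the number $\lambda_j(ue)$ is a monotone function of $[0;e]$.
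\end{proof}

\begin{lemma}\label{lem:mirror}
Let $\theta=a_1\ldots a_n$ be a palindrome of even length $n\ge0$ in $\un a$, and let $\alpha=[a_0;a_{-1},\ldots]$. Then $m(\un a)\ge\Phi_\theta(\alpha):=\alpha+[0;\theta,\alpha]$.
\end{lemma}

\begin{proof}
Let $\beta=[a_{n+1};a_{n+2},\ldots]$. If $\beta\ge\alpha$, then $\lambda_{n+1}(\un a)=\beta+[0;\theta,\alpha]\ge\Phi_\theta(\alpha)$. If $\beta<\alpha$, then $\lambda_0(\un a)=\alpha+[0;\theta,\beta]\ge\Phi_\theta(\alpha)$, because $n$ is even.
\end{proof}

By transposition, $\alpha$ may be read outwards from either end of $\theta$. We will use four of these functions, all increasing for $\alpha\ge1$:
\[\Phi_\varnothing=\alpha+\frac1\alpha,\quad\Phi_{11}=\alpha+\frac{\alpha+1}{2\alpha+1},\quad\Phi_{1111}=\alpha+\frac{3\alpha+2}{5\alpha+3},\quad\Phi_{1221}=\alpha+\frac{7\alpha+5}{10\alpha+7}.\]

\begin{definition}\label{def:exit}
A number $s>3$ is an \emph{exit level} if, whenever $m(uv)<s$ and $m(uv')<s$ with $v\ne v'$, there is a finite word $\tau$ with $m(u\tau\ov1)<s$.
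\end{definition}

Call a finite or left-infinite word \emph{$s$-admissible} if it occurs in a sequence of Markov value less than $s$. Fix a digit $k$ and a continuation $e$ with $e_1\in\{k,k+1\}$. A change of a digit $e_j$, $j\ge2$, is \emph{inward} if it moves $[0;e]$ towards $1/(k+1)$. If $e_1=k$, this means raising a digit of odd index or lowering one of even index. If $e_1=k+1$, it means the opposite.

\begin{proposition}\label{prop:criterion}
Let $s>3$. Suppose that, for every past $u$ and digit $k$ such that $uk$ and $u(k+1)$ are $s$-admissible, there is a continuation $e=w\ov p$ with $e_1\in\{k,k+1\}$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item no inward change $e_j\to c$ gives an $s$-admissible word $ue_1\ldots e_{j-1}c$;
\item $\sup_{j\ge2}\lambda_j(ue)<s$;
\item $m(\ov p\,\ov1)<s$.
\end{enumerate}
Then $s$ is an exit level.
\end{proposition}

\begin{proof}
Take $u,v,v'$ as in Definition~\ref{def:exit}. After moving the common prefix of $v$ and $v'$ into $u$, we may assume that $k:=v_1<v_1'$. If $v'_1\ge k+2$, then $m(u(k+1)\ov1)<s$ by Lemma~\ref{lem:between}, since $\lambda_j<3$ at a digit $1$.

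Otherwise take $e$ as in the statement. By (a), whichever of $v,v'$ begins with $e_1$ gives a continued fraction at least as far from $1/(k+1)$ as $[0;e]$. The other lies on the opposite side of $1/(k+1)$. Thus $[0;v']\le[0;e]\le[0;v]$, and Lemma~\ref{lem:between} and (b) give $m(uw\ov p)<s$. By (c) and Lemma~\ref{lem:glue}, $m(uwp^n\ov1)<s$ for large $n$.
\end{proof}

\subsection{Local dimension near exit levels}

For a finite set $B$ of words, let $K(B)$ be the set of numbers $[0;\beta_1,\beta_2,\ldots]$ with all $\beta_i\in B$, and let $B^T=\{\beta^T:\beta\in B\}$.

\begin{theorem}[Moreira]\label{thm:moreira}
Let $t>3$ and $\eta>0$. There are $r<t$ and a finite set $B$ of at least two words, none a prefix of another, such that
\begin{enumerate}
\item every bi-infinite concatenation of words of $B$ has Markov value at most $r$;
\item $\dimH\big(f(K(B))+g(K(B^T))\big)>d(t)-\eta$ for all real M\"obius maps $f,g$ without poles in $[0,1]$.
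\end{enumerate}
\end{theorem}

Here \cite[Theorem 1 and Lemma 2]{Mo} provide $B$ satisfying (i) and $\min\{1,2\dimH K(B)\}>d(t)-\eta$. This minimum is the dimension in (ii), by the dimension formula for sums of regular Cantor sets \cite[Section 2 and Propositions 1, 2]{Mo}.

\begin{proposition}\label{prop:dim}
Let $3<t<\mu$, and suppose that every $s\in(t,\mu]$ is an exit level.
\begin{enumerate}
\item If $t\in L'$, then $t\in\ov H$.
\item If $t\in\ov H$, then $\dimH(L\cap(t-\eps,t+\eps))\ge d(t)$ for every $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $0<\eps\le\mu-t$, and take $n$ with $2^{2-n}<\eps/2$. Since $t\in L'$, infinitely many periodic sequences satisfy $m=\lambda_0\in(t-\eps/2,t+\eps/2)$. Their digits are bounded, so two of them, $\un a\ne\un b$, agree on $[-n,n]$. Being periodic, they differ both to the right and to the left of this block.

By Lemma~\ref{lem:glue}, the past $\ldots a_{n-1}a_n$ has two different continuations with Markov value less than $t+\eps$. Hence it has one that ends in $\ov1$. Symmetrically, $a_{-n}a_{-n+1}\ldots$ extends to a sequence that begins with $\ov1$ and has Markov value less than $t+\eps$. Gluing these two sequences by Lemma~\ref{lem:glue} gives a sequence $\ov1w\ov1$ with $m<t+2\eps$. It has $\lambda_0>t-\eps$ by \eqref{eq:close}.

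(ii) Fix $\eta>0$, and take $r$ and $B$ from Theorem~\ref{thm:moreira}. Decreasing $\eps$, we may assume that $r<t-\eps$ and $t+\eps\le\mu$. Choose $w$ with $|m(\ov1w\ov1)-t|<\eps$, and distinct words $b,b'\in B$. Neither is a prefix of the other, so $\ov b\ne\ov{b'}$, both as right-infinite and as left-infinite words. Since $t+\eps$ is an exit level, Definition~\ref{def:exit} and its transpose give words $\tau,\tau'$ with $m(\ov b\,\tau\ov1)<t+\eps$ and $m(\ov1\tau'\,\ov b)<t+\eps$. Put
\[W=b^{2n}\,\tau\,1^{2n}\,w\,1^{2n}\,\tau'\,b^{2n},\qquad\un a_\beta=\ldots\beta_{-2}\beta_{-1}W\beta_1\beta_2\ldots\quad\text{for }\beta\in B^{\Z\setminus\{0\}}.\]
Every block of $2n+1$ digits of $\un a_\beta$ occurs in $\ov b\,\tau\ov1$, in $\ov1w\ov1$, in $\ov1\tau'\,\ov b$, or in a concatenation of words of $B$. A block centred outside $W$ is of the last kind. By \eqref{eq:close}, we can fix $n$ so large that, for all $\beta$, the values $\lambda_j(\un a_\beta)$ outside $W$ are less than $t-\eps$, while their maximum over $W$ lies in $(t-\eps,t+\eps)$. This maximum is then $m(\un a_\beta)$.

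In the periodic sequence with period $\beta_{-i}\ldots\beta_{-1}W\beta_1\ldots\beta_i$, the values outside the copies of $W$ are less than $t-\eps$ for the same reason. Its Markov value therefore tends to $m(\un a_\beta)$ as $i\to\infty$. Hence $m(\un a_\beta)\in L\cap(t-\eps,t+\eps)$.

The finitely many closed sets $\{\beta:m(\un a_\beta)=\lambda_j(\un a_\beta)\}$, with $j$ a position of $W$, cover $B^{\Z\setminus\{0\}}$. So one of them contains a cylinder, given by prescribing $\beta_i$ for $|i|\le N$. On this cylinder the values $\lambda_j(\un a_\beta)$ form a set $f(K(B))+g(K(B^T))$ as in Theorem~\ref{thm:moreira}. Its dimension exceeds $d(t)-\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{Construction of exit levels}\label{sec:tables}

For $I_i=[\nu,\mu)$, write $J_i=(\nu,\mu]$.

\begin{theorem}\label{thm:levels}
Every $s\in J_1\cup\dots\cup J_{13}$ is an exit level.
\end{theorem}

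We prove this by listing the continuations required by Proposition~\ref{prop:criterion}. A sequence with Markov value below $5$, $4$ or $3.5$ has digits at most $A=4$, $3$ or $2$, respectively; for the last case, note that $3+2[0;\ov{3,1}]>3.5$. For each $A$ we give a table of forbidden words and a table of continuations.

\subsection{Reading the tables}

\subsubsection*{Forbidden words}
Each entry asserts that a sequence containing the word, or its transpose, has Markov value at least the stated bound. Digits in parentheses are not part of the word. The bounds are non-increasing, so in proving an entry we may assume that the earlier words of its table are absent.

For a starred word, the bound comes from minimising $\lambda_j$ at the star. On each side we append digits one at a time, as large as possible at odd distance from the star and as small as possible at even distance. The digits in parentheses are those obtained while avoiding the words listed under ``by''. Beyond them we alternate $1$ and $A$ without restriction. For example, entry 29 is the inequality
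\[3+[0;3,2,3,2,\ov{3,1}]+[0;1,2,3,1,1,1,1,\ov{1,3}]=3.98574\ldots>3.9857.\]
The five unstarred words are treated below their tables by Lemma~\ref{lem:mirror}.

\subsubsection*{Condition \textup{(a)}}
In each row of a table of continuations, every inward change of $e$ to a digit at most $A$ creates a word listed under ``by'', or its transpose. The bounds of these words are at least $s$. As $e$ is eventually periodic, this is a finite inspection.

\subsubsection*{Condition \textup{(b)}}
The following bounds for $\lambda_j$ hold for all extensions of the patterns shown, and of their transposes. Here $c,c'\ge2$.
\[\begin{array}{ll@{\qquad}ll}
\text{any }A:&1^*,\ 22^*2\ <3;&A=3:&2^*<3.6,\quad c3^*c'<3.89;\\
A=2:&22^*,\ 112^*11\ <3.27;&A=4:&2^*,\ c3^*,\ 113^*,\ 44^*4\ <4.5.
\end{array}\]
Call a position \emph{quiet} if it matches one of these patterns whose bound is less than $s$. In every row, the unstarred positions $j\ge2$ of $e$ are quiet. The last column gives an upper bound, less than $s$, for the starred ones.

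To check that bound, put
\[x=[0;u^T].\]
For $j\ge1$, the value $\lambda_j(ue)$ increases with $x$ if $j$ is odd and decreases if $j$ is even. So we evaluate it at the appropriate extreme of $x$, found by extending the given end of $u$ alternately by $1$ and $A$. All periods have even length, so the values at successive repetitions of a starred digit form a monotone sequence. Only its first term and its limit need to be evaluated.

In the rows marked $\dagger$ we have $e=\ov p$, the starred positions have a single parity, and the bound is $m(\ov p)$, rounded up. It then suffices to compare $x$ with $[0;\ov{p^T}]$. This is done below the table, using that $uk$ and $u(k+1)$ contain no forbidden word.

\subsubsection*{Condition \textup{(c)}}
After a rotation, every period that occurs is one of
\begin{gather*}
222111,\quad2221,\quad2111,\quad222121121121,\quad21122221,\quad222121111121,\quad212111,\\
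21,\quad32,\quad333111,\quad3112,\quad3211,\quad313121313111,\quad313121,\quad234443.
\end{gather*}
Take $p$ in this form. The sequence $\ov p\,\ov1$ first differs from $\ov p\,\ov p$ at position $1$, where its digit is smaller. So its values at odd positions $j<0$ are at most $m(\ov p)$, which is less than $s$ by (b). Its even positions $j\le0$ are quiet, as the list shows, and all later digits are $1$. Thus (c) follows from (b) in every row.

\subsection{Intervals before $\boldsymbol{\sqrt{12}}$}

Here $A=2$ and $k=1$.

{\small
\[\begin{array}{rlll|rlll}
&\text{word}&\text{by}&\text{bound}&&\text{word}&\text{by}&\text{bound}\\\hline
1&1212^*12&&3.423&10&12122212^*1122(212112)&2,7&3.29335\\
2&212^*12&&3.4&11&22112^*12&&3.288\\
3&111112^*121&&3.337&12&2112112^*1222&&3.2879\\
4&22212^*1112&&3.337&13&(1121)122212^*11211(1211)&7,11&3.28729\\
5&212^*11121&&3.335&14&1222121&&3.285441\\
6&2112212^*1112(21211)&2&3.33475&15&12^*12&&3.28\\
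7&1112^*12&&3.31&16&12^*1&&3.15\\
8&12^*121&&3.297&17&1122212&&3.122183\\
9&22212^*11221&&3.2935&&&&
\end{array}\]}

\emph{Word 14.} By word 2 it extends to $122212^*11$. Let $\alpha$ be the continued fraction read leftwards from the star. By word 11, $\alpha>[2;1,2,2,2,1,1,2,1,1,1]=2.7075$, and $\Phi_{11}(2.7075)>3.285442$.

\emph{Word 17.} By word 16 it extends to $11222^*122$, and the continued fraction read leftwards from the star satisfies $\alpha>[2;2,2,1,1,2,2,2,1,2,2]>2.418977$. If the next digit on the right is $2$, the value at the star exceeds $\alpha+[0;1,2,2,2]>3.124$. Otherwise the star is followed by $1221$, and $\Phi_{1221}(2.418977)>3.122183$.

In the table of continuations, $\xi=\ov{2212^*111112^*12}$.

{\small
\[\begin{array}{lllll}
\text{levels}&u\text{ ends in}&e&\text{by}&\text{bound}\\\hline
J_1&\text{any}&\ov{112^*22^*1}&16,17&3.050817\ \dagger\\
J_2,\ s\le3.28&\text{any}&\ov{22^*12^*}&15&3.12985\ \dagger\\
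J_2,\ s>3.28&12&\ov{2212}&14&\\
J_2,J_3,\ s>3.28&22&\ov{1121}&7,11&\\
J_2,J_3,J_4,\ s>3.28&1&\ov{1121}&7&\\
J_3&12&2212^*112^*12212^*112112^*122\,\ov{1121}&2,7,8,11,12,13&3.286029\\
J_4&12&\ov{112^*122212^*112}&2,7,8,10&3.2891\\
J_4&22&\ov{2212^*1122}&2,7,9&3.292957\\
J_5&2\text{ or }211&\xi&2,3,4,6&3.3282\\
J_5&21&2212^*1112\,\xi&2,3,4,5&3.3339597\\
J_5&111&112^*12\,\xi&2,3,4&3.3282\\
J_6&\text{any}&\ov{112^*12^*1}&1&3.3588
\end{array}\]}

For the rows marked $\dagger$, words 16 and 17 give $x\le[0;\ov{1,2,2,2,1,1}]$ in the first, and word 15 gives $x\ge[0;\ov{2,1,2,2}]$ in the second.

As an illustration, take $s\in J_4$ and $u$ ending in $22$. The inward changes are $e_6\to2$, $e_7\to1$, $e_9\to1$ and their translates by multiples of $8$. They create $21212$, $212111$ and $2221211221$. The value at each star is at most
\[2+[0;1,2,2,2,2,\ov{2,1}]+[0;\ov{1,1,2,2,2,2,1,2}]<3.292957.\]

\subsection{Intervals between $\boldsymbol{\sqrt{12}}$ and $\boldsymbol{4}$}

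Here $A=3$, and $s\in J_7\cup\dots\cup J_{11}$.

{\small
\[\begin{array}{rlll|rlll}
&\text{word}&\text{by}&\text{bound}&&\text{word}&\text{by}&\text{bound}\\\hline
18&13^*1&&4&30&11132&&3.971606\\
19&3^*13&&4&31&3^*12&&3.95\\
20&23^*12&&4&32&1123^*112&&3.95\\
21&223^*111&&4&33&1123^*1133&&3.944\\
22&31113^*2&&3.99&34&(2113)2111333^*1113(311133)&18,19,30,31&3.943767\\
23&333^*12&&3.99&35&311111333^*1113(311)&19,31&3.9437\\
24&323^*1&&3.99&36&2123^*112&&3.94\\
25&21113^*2&&3.987&37&31113^*33&&3.94\\
26&1123^*111&&3.987&38&2111333^*11121&&3.9375\\
27&1213^*(312)&19&3.986&39&231&&3.930691\\
28&(331)2113^*22&18,20&3.986&40&113&&3.8465\\
29&(23)233^*12(31111)&19\text{--}25&3.9857&&&&
\end{array}\]}

\emph{Word 30.} Suppose that $m<3.971606$. By words 22 and 25, the word extends to $11113^*2$. Write the value at the star as $z+\alpha$, with $z=[0;1,1,1,1,\ldots]$ and $\alpha=[3;2,\ldots]$. Words 18 and 20 give $\alpha>[3;2,1,3,3]$, so $z<0.6106$. Either $\alpha>3.4$, or $\alpha=[3;2,1,\beta]$ with
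\[\beta\le m-[0;1,2,3+z]<3.2768.\]
In both cases $\alpha>3.361509$. But $\Phi_{1111}(3.361509)>3.971606$.

\emph{Word 39.} If $m(u231\ldots)<4$, then the next digit is $1$ by words 19 and 20. Lemma~\ref{lem:mirror} therefore gives
\begin{equation}\label{eq:psi}
m(u231\ldots)\ge\min\{4,\psi(x)\},\qquad\text{where }\psi(x)=\Phi_{11}\Big(3+\frac1{2+x}\Big).
\end{equation}
The function $\psi$ is decreasing. If word 31 is absent, then $x\le[0;\ov{1,2}]=\sqrt3-1$, and $\psi(\sqrt3-1)>3.930691$.

\emph{Word 40.} Write the continued fraction read leftwards from the $3$ as $\beta=[3;1,1,\alpha]$. If $\alpha\ge3.2804$, then $\Phi_{11}(\alpha)>3.8465$. Otherwise $\beta>3.5661$, and $\Phi_\varnothing(\beta)>3.8465$.

Inequality \eqref{eq:psi} disposes of many pasts at once. If $k=1$ and $3.93<s\le\psi(x)$, then $e=\ov{23}$ satisfies (a) by \eqref{eq:psi} and word 24, and its positions $j\ge2$ are quiet. This applies as follows.
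\begin{itemize}
\item If $u$ ends in $3$, then $x<1/3$ and $\psi(x)>3.99$.
\item If $u$ ends in $2$, then $x<0.45$ and $\psi(x)>3.972$. In particular, the word $2231$ is forbidden with bound $3.972$; we label it $\psi$ below.
\item If $u$ ends in $11$, then $x<0.642$ and $\psi(x)>3.94$.
\item If $s\in J_9$ and $u$ ends in $11$ but not in $3111$, then $x\le[0;1,1,\ov{1,2}]<0.634$ by word 31, and $\psi(x)>3.944$.
\end{itemize}
For $s\in J_9$, the past cannot end in $31$, because $u2$ is $s$-admissible. The table covers all remaining cases. In it, $x_0=0.70321$.

{\small
\[\begin{array}{llllll}
k&\text{levels}&u\text{ ends in}&e&\text{by}&\text{bound}\\\hline
2&s\le3.95&\text{any}&\ov{2^*1}&31&\sqrt{12}\ \dagger\\
2&s>3.95&1&\ov{21}&27&\\
2&s>3.95&2\text{ or }3&\ov{33^*1113^*}&18,19,22,23,29&3.949\\\hline
1&J_7&\text{any}&11\,\ov{2^*1}&31,40&\sqrt{12}\\
1&J_8&\text{any}&\ov{23^*}&39&3.87299\ \dagger\\
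1&J_9,\ s\le3.9375&21,\ x\le x_0&113^*33^*1112\,\ov{23}&18,19,24,30,31,37,38,\psi&3.93615992\\
1&J_9,\ s\le3.9375&21,\ x>x_0&23^*113^*3^*1113^*3\,\ov{21}&18,19,30,31,36,37&3.936159\\
1&(3.9375,3.94]&21&23^*113^*3^*1113^*3\,\ov{21}&18,19,30,31,36,37&3.93748\\
1&J_9,\ s>3.94&21&113^*33^*11\,\ov{12}&18,19,30,31,34&3.9399\\
1&(3.94,3.9437]&3111&113^*33^*11\,\ov{12}&18,19,30,31,35&3.9399\\
1&J_9,\ s>3.9437&3111&23^*113^*\,\ov{21}&19,30,31,32,33&3.94369\\
1&J_{10}&1&\ov{113^*33^*1}&18,19,23,30&3.9440532\ \dagger\\
1&J_{11}&21\text{ or }31&\ov{113^*33^*1}&18,19,22,23,25&3.9440532\ \dagger\\
1&J_{11}&11&\ov{23^*11}&19,20,26&3.9799498\ \dagger\\
1&J_{11}&2&\ov{113^*2}&18,24,28&3.9799498\ \dagger
\end{array}\]}

The comparisons for the rows marked $\dagger$ are
\[\begin{array}{lll}
e=\ov{21}:&x\le[0;\ov{1,2}]&\text{by word 31},\\
e=\ov{23}:&x\ge[0;\ov{3,2}]&\text{by word 39},\\
e=\ov{113331}:&x\le[0;\ov{1,3,3,3,1,1}]&\text{by words 18, 19, 20, 22, 23},\\
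e=\ov{2311}:&x\ge[0;\ov{1,1,3,2}]&\text{by words 18, 24, 28},\\
e=\ov{1132}:&x<[0;2,3,1,1,3]<[0;\ov{2,3,1,1}]&\text{by words 19, 20, 21, 28}.
\end{array}\]

\begin{remark}
The split at $x_0$ and the separate treatment of pasts ending in $3111$ cover two cases that the argument for $I_9$ in \cite[Section 3.9]{EJM} appears to miss. First, the continuation $23^*113311133\ov{21}$ is used there after all pasts ending in $221$, but after $\ov{12}21$ its value is $3.93619\ldots$, which lies inside $I_9$. Second, the word $1113331113$ is treated there as forbidden throughout $I_9$, but $m(\ov1\,33311133\,\ov1)=3.94370\ldots\in I_9$.
\end{remark}

\subsection{Intervals near Freiman's constant}

Here $A=4$.

{\small
\[\begin{array}{rlll|rlll}
&\text{word}&\text{by}&\text{bound}&&\text{word}&\text{by}&\text{bound}\\\hline
41&4^*c,\ c\le2&&4.55&46&(134)313^*13(431)&41,42,43&4.52755\\
42&234^*3&&4.55&47&(31)34^*3(13)&41&4.527\\
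43&c34^*(43),\ c\ge3&41&4.53&48&(3)234^*(432)&41,43&4.52316\\
44&(34)313^*13c,\ c\le3&41&4.528&49&(31)c3131213^*1312(31312),\ c\le3&41,46&4.523103\\
45&444^*32c,\ c\le2&&4.5279&&&&
\end{array}\]}

By word 41, the past does not end in $4$ when $k=2$, and ends in $3$ or $4$ when $k=3$. The same word gives $x\le[0;\ov{1,3}]$, which we use as the upper extreme of $x$. Put $\omega=\ov{313^*1213^*13111}$ and $\omega'=\ov{3^*13^*121}$.

{\small
\[\begin{array}{llllll}
k&\text{levels}&u\text{ ends in}&e&\text{by}&\text{bound}\\\hline
1&J_{12}&\text{any}&11\,\omega&41,46,49&4.5207807\\
2&J_{12}&2\text{ or }3&3\,\omega&41,43,46,48,49&4.5207807\\
2&J_{12}&1&34^*44^*311\,\omega&41,43,46,47,48,49&4.5207807\\
3&J_{12}&\text{any}&44^*311\,\omega&41,43,46,48,49&4.5207807\\\hline
1&J_{13}&\text{any}&11\,\omega'&41,44&4.5250994\\
2&J_{13}&\text{any}&21\,\omega'&41,44&4.5250994\\
3&J_{13}&3&\omega'&41,44&4.5250994\\
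3&J_{13},\ s\le4.52755&4&\omega'&41,46&4.5250994\\
3&J_{13},\ s>4.52755&4&\ov{44^*3234^*}&41,42,43,45&4.527521\ \dagger
\end{array}\]}

In the last row, words 41, 42 and 43 give $x>[0;4,3,2]>[0;\ov{4,3,2,3,4,4}]$. This completes the proof of Theorem~\ref{thm:levels}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:levels}, Proposition~\ref{prop:dim} applies to every $t\in I$. Part (i) gives $I\cap L'\subset\ov H$. Since $d(t)>0$, part (ii) gives $I\cap\ov H\subset L'$. For $t\in I\cap L'$ we therefore have
\[d(t)\le\dimH(L\cap(t-\eps,t+\eps))\le\dimH(M\cap(t-\eps,t+\eps))\le d(t+\eps),\]
and both limits equal $d(t)$ because $d$ is continuous. As $d$ is non-decreasing, so is $\dloc$ on $I\cap L'$. Finally, each $I_i$ contains a point of $H$:

{\small
\[\begin{array}{rll|rll}
i&w&m(\ov1w\ov1)&i&w&m(\ov1w\ov1)\\\hline
1&22^*122&3.08627\ldots&8&3^*3&3.89442\ldots\\
2&2^*&3.23606\ldots&9&21113^*33&3.93805\ldots\\
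3&2112^*12222&3.28720\ldots&10&2113^*2&3.96214\ldots\\
4&222112^*1222&3.29320\ldots&11&2213^*3&3.98070\ldots\\
5&221112^*122&3.33453\ldots&12&21313^*12133&4.52277\ldots\\
6&2212^*122&3.40862\ldots&13&2234^*43&4.52625\ldots\\
7&23^*2&3.76393\ldots&&&
\end{array}\]}

\noindent Hence $I\cap L'\ne\varnothing$. \qed

\end{document}
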